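\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[font=small]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\rd}[2]{\lfloor #1 \rfloor_{#2}}
\newcommand{\ALG}{\mathrm{ALG}}
\DeclareMathOperator{\Poly}{Poly}
\DontPrintSemicolon

\begin{document}

\title{Beating Greedy under Matroid $k$-Parity Constraints:\\ A Short Deterministic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feldman and Ward obtained an approximation ratio of $\frac{2k\ln 2}{1+\ln 2}+O(\sqrt{k})$, or roughly $0.819k$, for maximizing a non-negative monotone submodular function under a matroid $k$-parity constraint, and hence under $k$ matroid constraints. Their running time does not depend on $k$, and for linear functions their ratio is $(k+1)\ln 2+O(\eps)$. We give a short proof of this theorem. Our algorithm is deterministic, and its ratios are slightly better: $0.78k+3.78$ for monotone submodular functions and $(k+1)\ln 2$ for linear ones.

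The algorithm runs a greedy procedure with one-for-two swaps on several shifted grids of thresholds. The analysis measures the optimal solution against the \emph{union} of the resulting sets. This gives a single weight function that is valid for all the shifts, and so removes the correlation between weights and shift that is the main difficulty in the original proof. The only fact about matroids that we use is their definition. The result of Feldman and Ward for non-monotone functions follows by a standard reduction.

\medskip
\noindent\textbf{keywords:} submodular maximization, matroid $k$-parity, matroid intersection, local search, rounding
\end{abstract}

\section{Introduction}\label{sec:intro}

Many packing problems ask for a valuable set that is independent in $k$ matroids at once. The classical benchmark for such problems is the greedy algorithm. Its approximation ratio is $k$ for linear objectives~\cite{korte1978} and $k+1$ for monotone submodular objectives~\cite{fisher1978}. Lee, Sviridenko and Vondr\'ak lowered these ratios to $k-1+\eps$ and $k+\eps$ by local search~\cite{lee2010}. For the cardinality objective they reached $k/2+\eps$, even under the more general \emph{matroid $k$-parity} constraints~\cite{lee2013}.

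Singer and Thiery~\cite{singer2025} were the first to reduce the coefficient of $k$ for linear objectives, and Feldman and Ward~\cite{feldman2026} were the first to do so for submodular ones. A later algorithm of Singer and Thiery~\cite{singer2026} brings the coefficient down to $1/2$ for monotone submodular objectives. Table~\ref{tab:results} lists these guarantees. The subject of this paper is the main theorem of Feldman and Ward~\cite[Theorem~1.1]{feldman2026}, which asserts that both ratios in the third row are achieved by one algorithm running in $\Poly(|E|,\eps^{-1})$ time, where $E$ is the ground set.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
 & Linear & Monotone submodular & Polynomial time for\\
\hline
Greedy & $k$ & $k+1$ & all $k$\\
Singer and Thiery~\cite{singer2025} & $\frac{k+1}{2\ln 2}$ & & constant $k$\\
Feldman and Ward~\cite{feldman2026} & $(k+1)\ln 2+O(\eps)$ & $\frac{2k\ln 2}{1+\ln 2}+O(\sqrt k)$ & all $k$\\
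Singer and Thiery~\cite{singer2026} & $k/2+o(k)$ & $k/2+o(k)$ & constant $k$\\
This paper & $(k+1)\ln 2$ & $0.78k+3.78$ & all $k$\\
\hline
\end{tabular}
\caption{Approximation ratios under a matroid $k$-parity constraint.}\label{tab:results}
\end{table}

\subsection{Our Results}\label{ssc:results}

We give a short, self-contained proof of the theorem of Feldman and Ward. To explain what is simplified, we first recall their approach, which builds on~\cite{singer2025}. Their algorithm shifts a sequence of halving thresholds by a random factor, and at each threshold it performs a local search with three kinds of moves. The analysis derives blocking sets from the Greene--Magnanti exchange theorem~\cite{greene1975} and splits the optimal solution into three types of elements. Its central difficulty is that the weight of an optimal element is a marginal value with respect to the output, and so depends on the shift. Feldman and Ward therefore introduce a second family of weights that does not depend on the shift, and balance the discrepancy between the two families against a second lower bound on the output.

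Our proof rests on two changes. First, we charge only for weights that have been \emph{rounded down} to a threshold. The rounded weight of the optimal solution is at most $(k+1)/2$ times the value of the output. This follows from one counting lemma, and needs only one kind of move.

Second, we try $s$ fixed shifts, and define the weights as marginal values with respect to the \emph{union} $U$ of the $s$ outputs. By submodularity, these weights are valid in the analysis of each run. Since they are the same for all the runs, the loss from rounding can be averaged over the shifts exactly as for a linear function. The set $U$ need not be feasible, but its value is at most $s$ times that of the best output, so using it adds only $s$ to the ratio. Throughout the paper, we write
\[
	c_s \triangleq s(2^{1/s}-1)\enspace.
\]
The bounds $1+y\le e^y\le 1+y+y^2$ for $y\in[0,1]$ give $\ln 2\le c_s\le \ln 2+\frac{1}{2s}$.

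\begin{theorem}\label{thm:main}
For every integer $s\ge 1$, there is a deterministic $\Poly(|E|,s)$ time algorithm that maximizes a non-negative monotone submodular function $f$ under a matroid $k$-parity constraint on $E$ with approximation ratio $(k+1)c_s+s$. When $f$ is linear, the same algorithm has approximation ratio $(k+1)\ln 2$.
\end{theorem}

Since $c_3<0.78<\frac{2\ln 2}{1+\ln 2}$, the choice $s=3$ gives the last row of Table~\ref{tab:results} and implies the theorem of Feldman and Ward in full. The choice $s=\lceil\sqrt k\rceil$ gives the ratio $k\ln 2+O(\sqrt k)$.

Feldman and Ward also obtain the ratio $\frac{2k\ln 2}{1+\ln 2}+O(k^{2/3})$ for non-monotone objectives. Our argument recovers this result as well.

\begin{theorem}\label{thm:nonmonotone}
There is a deterministic $\Poly(|E|)$ time algorithm that maximizes a non-negative submodular function under a matroid $k$-parity constraint on $E$ with approximation ratio $0.813k+O(1)$.
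\end{theorem}

\subsection{Additional Related Work}\label{ssc:related}

Several of our ingredients come from earlier work. Local search within shifted weight classes is due to Singer and Thiery~\cite{singer2025}. So is the idea of discarding vertices of the optimal solution round by round. The proof of Lemma~\ref{lem:exchange} uses the count of singly and doubly blocked edges from~\cite{lee2013,singer2025}, and its last step, a double augmentation, appears in~\cite{singer2025} after an application of a Rota-type exchange theorem. The halving thresholds, the restriction to swaps that remove one element, and the formula~\eqref{eq:weights} with $U$ equal to the output of a single run are from Feldman and Ward~\cite{feldman2026}. Marginal values with respect to all the elements ever inserted during one run are used in~\cite{singer2026}. Trying several shifts of a geometric rounding is a standard device; see, e.g.,~\cite{epstein2011}. To our knowledge, using the union of the runs to make the weights independent of the shift is new.

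We do not improve the best known asymptotic ratio, which is the $k/2+o(k)$ of Singer and Thiery~\cite{singer2026}. Their algorithm uses swaps that add up to $k$ elements and may undo earlier decisions. Its analysis tracks the discarded elements and a family of time-dependent weights, and builds a conflict graph for every threshold from basis exchange theorems. As stated, their result gives neither a running time independent of $k$ nor the ratio $(k+1)\ln 2$ for every $k$. For linear objectives under $k$-matroid intersection and $k$-matchoid constraints, Hajiaghayi and Mittal~\cite{hajiaghayi2026} recently obtained the ratio $(1/4+\eps)k$ for sufficiently large constant $k$, and showed that the coefficient $1/4$ is optimal.

\paragraph{Paper Structure.} Section~\ref{sec:prelim} fixes notation and proves the counting lemma. Section~\ref{sec:algorithm} gives the algorithm, and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:nonmonotone} is derived in Section~\ref{sec:nonmonotone}.

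\section{Preliminaries}\label{sec:prelim}

We abbreviate $S\cup\{e\}$ to $S+e$ and $S\setminus\{e\}$ to $S-e$.

\subsection{Constraint Preliminaries}

\paragraph{Matroids.} A matroid on a finite set $V$ is a non-empty family of subsets of $V$, called \emph{independent}, that is closed under taking subsets and satisfies the \emph{augmentation} axiom: if $I$ and $J$ are independent and $|I|<|J|$, then $I+z$ is independent for some $z\in J\setminus I$. We call this step \emph{augmenting $I$ from $J$}.

\paragraph{Matroid $k$-Parity.} Here we have a matroid on a set $V$ of \emph{vertices}, and a partition $E$ of $V$ into \emph{edges} with at most $k$ vertices each. We write $v(e)$ for the vertices of an edge $e$, and $v(S)\triangleq\bigcup_{e\in S}v(e)$ for $S\subseteq E$. A set $S\subseteq E$ is \emph{feasible} if $v(S)$ is independent, and our algorithms test feasibility through an oracle. To express the intersection of $k$ matroids, take their direct sum and let the $k$ copies of each element form an edge.

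The following lemma is our only use of the matroid. In its application, $A$ is the current solution, $B$ is about to be added to it, $P$ is what remains of the optimal solution, and $H$ consists of the heavy edges of $P$. The lemma makes room for $B$ by discarding few edges of $P$, even when the heavy ones are counted twice.

\begin{lemma}\label{lem:exchange}
Let $A\cup B$ and $A\cup P$ be feasible, with $A$ disjoint from $B\cup P$, and let $H\subseteq P$. Suppose that $A\cup(B-b)\cup\{x,y\}$ is infeasible for all $b\in B$ and all distinct $x,y\in H\setminus B$. Then there is a set $D$ with $P\cap B\subseteq D\subseteq P$ such that $A\cup B\cup(P\setminus D)$ is feasible and
\[
	|D|+|D\cap H|\le (k+1)|B|\enspace.
\]
\end{lemma}
\begin{proof}
We may assume that $P\cap B=\emptyset$. Otherwise, move the common edges out of $B$, $P$ and $H$ and into $A$, apply the disjoint case, and add them to $D$. Each of them adds at most $2\le k+1$ to the left side.

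Augment $v(A\cup B)$ from $v(A\cup P)$ for as long as it is smaller than the latter set, and call the result $I$. Let $Z\triangleq v(P)\setminus I$. Since $|I|\ge|v(A\cup P)|$, we have $|Z|\le|v(B)|\le k|B|$. Let $D$ consist of the edges of $P$ that meet $Z$. Then $A\cup B\cup(P\setminus D)$ is feasible, as all its vertices lie in $I$. Let $X$ consist of the vertices $z\in Z$ such that $v(h)\cap Z=\{z\}$ for some $h\in H$. Every edge of $D$ has a vertex in $Z$, and every edge of $D\cap H$ has either two vertices in $Z$ or a vertex in $X$. Hence $|D|+|D\cap H|\le|Z|+|X|$, and it remains to show that $|X|\le|B|$.

The set $(I\setminus v(B))\cup X$ is independent because it lies in $v(A\cup P)$. Its size is at most $|I|$ because $|X|\le|Z|\le|v(B)|$. Augment it from $I$ to an independent set $J$ of size $|I|$. Then $J\setminus I=X$, and so $I\setminus J$ consists of exactly $|X|$ vertices, all in $v(B)$. If $|X|>|B|$, two of these vertices belong to the same edge $b\in B$, and therefore
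\[
	|J\setminus v(b)|\ge|I\setminus v(b)|+2\enspace.
\]
We can thus augment $I\setminus v(b)$ twice from $J\setminus v(b)$. The two new vertices lie in $X$, so they belong to distinct edges $x,y\in H$ whose other vertices are all in $I\setminus v(b)$. This makes $A\cup(B-b)\cup\{x,y\}$ feasible, a contradiction.
\end{proof}

\subsection{Objective Function Preliminaries}

For $f\colon 2^E\to\mathbb{R}$, let $f(T\mid S)\triangleq f(S\cup T)-f(S)$ and $f(e\mid S)\triangleq f(\{e\}\mid S)$. The function $f$ is \emph{monotone} if all these marginal values are non-negative, and \emph{linear} if $f(S)=\sum_{e\in S}f(\{e\})$ for all $S$. It is \emph{submodular} if $f(e\mid S)\ge f(e\mid T)$ whenever $S\subseteq T$ and $e\notin T$, or equivalently, if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T$. From now on, $f$ is non-negative, submodular and given by a value oracle. In particular, $f$ is \emph{subadditive}: $f(S\cup T)\le f(S)+f(T)$.

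The \emph{grid} of a number $\tau>0$ is $\{\tau 2^i\mid i\in\mathbb{Z}\}$. For $x>0$, let $\rd{x}{\tau}$ be the largest point of this grid that is at most $x$. For $x\le 0$, let $\rd{x}{\tau}\triangleq 0$.\footnote{For rational inputs, our algorithms can round and compare exactly in polynomial time. The only irrational thresholds they use have the form $2^{p/s}$ with $p\in\mathbb{Z}$, and a positive $x$ is at least $2^{p/s}$ if and only if $x^s\ge 2^p$.}

\section{Main Algorithm}\label{sec:algorithm}

The basic procedure, Algorithm~\ref{alg:run}, grows a solution $A$ in rounds. Each round takes the edge that the greedy algorithm would take, and then repeatedly trades one edge of the current round for two.

\begin{definition}[$\theta$-extension]
For $\theta>0$, a list $B=(b_1,\dots,b_r)$ of edges is a \emph{$\theta$-extension} of $A$ if $A\cup B$ is feasible and $f(b_i\mid A\cup\{b_1,\dots,b_{i-1}\})\ge\theta$ for every $i$.
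\end{definition}

The entries of a $\theta$-extension are distinct and lie outside $A$, so we also treat $B$ as a set. Summing the marginal values gives $f(B\mid A)\ge\theta|B|$. By submodularity, deleting an entry from a $\theta$-extension leaves a $\theta$-extension.

\begin{algorithm}[ht]
Let $A\gets\emptyset$.\;
\While{some edge $e$ has $A+e$ feasible and $f(e\mid A)>0$}{
	Choose such an edge $e$ with maximum $f(e\mid A)$.\;
	Let $\theta\gets\rd{f(e\mid A)}{\tau}$ and $B\gets(e)$.\;
	\While{deleting one entry of $B$ and appending two edges can give a $\theta$-extension of $A$\label{line:swap}}{
		Replace $B$ by such a $\theta$-extension.\;
	}
	Let $A\gets A\cup B$.\;
}
\Return{$A$}.
\caption{\textsc{Greedy with Swaps} $(\tau)$}\label{alg:run}
\end{algorithm}

Let $A_\tau$ denote the output of Algorithm~\ref{alg:run}. The algorithm of Theorem~\ref{thm:main} computes $A_\tau$ for every $\tau$ in
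\[
	\{2^{j/s}\mid j=0,\dots,s-1\}\;\cup\;\{f(e\mid\emptyset)\mid e\in E,\ f(e\mid\emptyset)>0\}\enspace,
\]
and returns the most valuable of these sets. The second group of shifts is needed only for the linear case.

\begin{observation}\label{obs:time}
Algorithm~\ref{alg:run} runs in $\Poly(|E|)$ time and makes $O(|E|^4)$ oracle calls.
\end{observation}
\begin{proof}
Starting a round and making a swap each increase $|A\cup B|$ by one, so there are at most $|E|$ such steps in total. Each test on Line~\ref{line:swap} examines $O(|E|^3)$ lists. A list takes $O(1)$ oracle calls, since only its feasibility and its last two marginal values need to be checked.
\end{proof}

\section{Analysis of the Main Algorithm}\label{sec:analysis}

We first bound the rounded weight of a feasible set in terms of a single run, and then remove the rounding by averaging over the runs.

\subsection{Charging the Rounded Weights}

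Fix a feasible set $O=\{o_1,\dots,o_m\}$ and a set $U\subseteq E$, which is chosen later and need not be feasible. Define
\begin{equation}\label{eq:weights}
	w(o_j)\triangleq f(o_j\mid (U-o_j)\cup\{o_1,\dots,o_{j-1}\})\enspace.
\end{equation}
If $S\subseteq U-o_j$ and $i<j$, then submodularity gives
\begin{equation}\label{eq:dominated}
	f(o_j\mid S)\ge w(o_j)\qquad\text{and}\qquad f(o_j\mid S+o_i)\ge w(o_j)\enspace.
\end{equation}

\begin{proposition}\label{prop:run}
For every $\tau>0$ with $A_\tau\subseteq U$,
\[
	\sum_{o\in O}\rd{w(o)}{\tau}\le\frac{k+1}{2}\cdot f(A_\tau\mid\emptyset)\enspace.
\]
\end{proposition}
\begin{proof}
Along the run of Algorithm~\ref{alg:run}, we maintain a set $P\subseteq O\setminus A$ such that $A\cup P$ is feasible. Initially, $P=O$. Consider a round that starts with the solution $A$, chooses $e$ and $\theta$, and ends with the list $B$. Note that $A\cup B\subseteq A_\tau\subseteq U$.

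Every $o\in P$ can be feasibly added to $A$, so $w(o)\le f(o\mid A)\le f(e\mid A)$ by~\eqref{eq:dominated} and the choice of $e$. Thus $\rd{w(o)}{\tau}\le\theta$. Let $H\triangleq\{o\in P\mid w(o)\ge\theta\}$. Since the grid point below $\theta$ is $\theta/2$, every $o\in P\setminus H$ has $\rd{w(o)}{\tau}\le\theta/2$.

Suppose that $A\cup(B-b)\cup\{o_i,o_j\}$ is feasible for some $b\in B$ and $o_i,o_j\in H\setminus B$ with $i<j$. By~\eqref{eq:dominated} with $S=A\cup(B-b)$, deleting $b$ from $B$ and appending $o_i$ and then $o_j$ gives a $\theta$-extension of $A$. This contradicts the termination of the loop on Line~\ref{line:swap}. Hence Lemma~\ref{lem:exchange} applies, and the set $D$ it provides satisfies
\[
	\sum_{o\in D}\rd{w(o)}{\tau}
	\le\frac{\theta}{2}\bigl(|D|+|D\cap H|\bigr)
	\le\frac{k+1}{2}\cdot\theta|B|
	\le\frac{k+1}{2}\cdot f(B\mid A)\enspace.
\]
Removing $D$ from $P$ restores the invariant for the new solution $A\cup B$.

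When the algorithm stops, every $o$ left in $P$ can be feasibly added to $A_\tau$. Therefore $w(o)\le f(o\mid A_\tau)\le 0$, and its rounded weight is zero. The proposition follows by summing the last display over the rounds, as the terms $f(B\mid A)$ telescope to $f(A_\tau\mid\emptyset)$.
\end{proof}

\subsection{Averaging over the Shifts}

\begin{lemma}\label{lem:average}
For every real $x$ and every integer $s\ge1$, we have $x\le\frac{2c_s}{s}\sum_{j=0}^{s-1}\rd{x}{2^{j/s}}$.
\end{lemma}
\begin{proof}
We may assume that $x>0$. Let $q=2^{1/s}$. The $s$ grids partition the integer powers of $q$ according to their exponents modulo $s$. Thus the $s$ roundings of $x$ are the $s$ largest powers of $q$ that are at most $x$. Their sum is at least $x(q^{-1}+\dots+q^{-s})=\frac{x}{2(q-1)}=\frac{sx}{2c_s}$.
\end{proof}

We now choose $U$ so that Proposition~\ref{prop:run} applies to $s$ runs with the same weights.

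\begin{proposition}\label{prop:union}
Let $U$ be the union of the sets $A_{2^{j/s}}$ for $j=0,\dots,s-1$, and let $M$ be the largest value of $f$ on these $s$ sets. Then every feasible set $O$ satisfies
\[
	f(O\cup U)\le\bigl((k+1)c_s+s\bigr)\cdot M\enspace.
\]
\end{proposition}
\begin{proof}
Define $w$ by~\eqref{eq:weights} for this set $U$. The weights of the edges of $O\setminus U$ telescope to $f(O\mid U)$. Using Lemma~\ref{lem:average}, the non-negativity of rounded weights, and then Proposition~\ref{prop:run}, we get
\[
	f(O\mid U)=\sum_{o\in O\setminus U}w(o)
	\le\frac{2c_s}{s}\sum_{j=0}^{s-1}\sum_{o\in O}\rd{w(o)}{2^{j/s}}
	\le(k+1)c_s\cdot M\enspace.
\]
It remains to add the inequality $f(U)\le sM$, which holds by subadditivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm makes at most $s+|E|$ runs, so its running time follows from Observation~\ref{obs:time}. Let $\ALG$ be the value of its output, and let $O$ be an optimal solution. If $f$ is monotone, then $f(O)\le f(O\cup U)$, and Proposition~\ref{prop:union} gives the ratio $(k+1)c_s+s$.

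Now let $f$ be linear. Take $U=E$ in~\eqref{eq:weights}, so that $w(o)=f(\{o\})$ and Proposition~\ref{prop:run} applies to every $\tau$. We may assume that $O$ is non-empty and that all its weights are positive. Given any $\tau>0$, scale its grid up continuously until it first contains the weight of some $o^*\in O$. No rounded weight decreases in this process, and the final grid is that of $w(o^*)$, which is one of the shifts tried by the algorithm. Hence, for \emph{every} $\tau>0$,
\[
	\sum_{o\in O}\rd{w(o)}{\tau}\le\sum_{o\in O}\rd{w(o)}{w(o^*)}\le\frac{k+1}{2}\cdot\ALG\enspace.
\]
For any integer $t\ge1$, Lemma~\ref{lem:average} with $t$ in place of $s$ now yields $f(O)\le(k+1)c_t\cdot\ALG$. Letting $t\to\infty$ gives the ratio $(k+1)\ln 2$.
\end{proof}

\section{Algorithm for Non-monotone Submodular Functions}\label{sec:nonmonotone}

Proposition~\ref{prop:union} does not assume monotonicity. As in~\cite{feldman2026}, we can therefore use the repetition framework of~\cite{gupta2010,feldman2023}. We need one external result. Given a non-negative submodular function $f$ and a set $N$, the deterministic Double Greedy algorithm of Buchbinder et al.~\cite{buchbinder2015} finds in polynomial time a subset of $N$ of value at least $\frac13\max_{S\subseteq N}f(S)$.

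\begin{proof}[Proof of Theorem~\ref{thm:nonmonotone}]
Let $s=3$, $\ell=25$ and $E_1=E$. For $i=1,\dots,\ell$, run Algorithm~\ref{alg:run} on the instance restricted to $E_i$ with each of the $s$ shifts $2^{j/s}$. Let $U_i$ be the union of the $s$ outputs, and let $E_{i+1}=E_i\setminus U_i$. Apply Double Greedy to each of the $s\ell$ outputs, and return the best of the $2s\ell$ feasible sets obtained. This takes $\Poly(|E|)$ time. Let $\ALG$ be the value of the returned set, and let $O$ be an optimal solution.

Proposition~\ref{prop:union}, applied on $E_i$ to the feasible set $O\cap E_i$, gives $f((O\cap E_i)\cup U_i)\le((k+1)c_s+s)\cdot\ALG$. The set $O\setminus E_i$ is a union of $s(i-1)$ subsets of earlier outputs, and each of these subsets has value at most $3\cdot\ALG$. By subadditivity,
\[
	f(O\cup U_i)\le\bigl((k+1)c_s+3s\ell\bigr)\cdot\ALG\enspace.
\]
The sets $U_i$ are disjoint, so submodularity and non-negativity give $\sum_i f(U_i\mid O)\ge f(\bigcup_i U_i\mid O)\ge-f(O)$. In other words, $\sum_i f(O\cup U_i)\ge(\ell-1)f(O)$. The approximation ratio is therefore at most
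\[
	\frac{\ell}{\ell-1}\bigl((k+1)c_s+3s\ell\bigr)=\frac{25}{24}c_3k+O(1)\le 0.813k+O(1)\enspace.\qedhere
\]
\end{proof}

\end{document}
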